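\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\proj}{\mathcal{P}}

\begin{document}
\title{Optimal time-uniform estimates for the forced 2D Navier--Stokes equations and stabilization in a chemotaxis--fluid system with local sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
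\maketitle

\begin{abstract}
\noindent
The Navier--Stokes equations with a force $f$ are studied under no-slip conditions in a smoothly bounded planar domain. For $p\in[2,\infty)$, we show that bounds for $f$ in $L^r$-$L^q$ on time intervals of unit length yield an $L^p$ bound for the velocity $v$, uniformly for all times, if and only if $\frac1q+\frac1r\le 1+\frac1p$. Under the sole assumption $\|f(\cdot,t)\|_{L^1}\le M$, we moreover prove that
\[
 \big|\{|v(\cdot,t)|>\xi\}\big|\le K\e^{-8\pi\xi/M}\qquad\text{for all } t>0 \text{ and } \xi>0,
\]
and that the constant $8\pi$ is optimal in every domain. This removes the space-time $L^2$ norm of $f$ from an estimate of Fuest and Winkler and identifies the limiting integrability of $v$.

As an application, we show that for all $\al>0$ and data of arbitrary size, the global classical solutions of
\[
 n_t+u\cdot\na n=\Delta(nc^{-\al}),\quad c_t+u\cdot\na c=\Delta c-nc,\quad
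 u_t+(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\quad \na\cdot u=0
\]
are bounded and converge exponentially to a homogeneous state.
\end{abstract}

\section{Introduction}

\textbf{Planar flows driven by forces of low integrability.}\quad
Let $\Om\subset\R^2$ be a bounded domain with smooth boundary. We ask which integrability properties of $f$ keep the solutions of
\begin{equation}\label{NS}
 \begin{cases}
 v_t+(v\cdot\na)v=\Delta v+\na Q+f,\quad \na\cdot v=0, & x\in\Om,\ t\in(0,T),\\
 v=0, & x\in\pO,\ t\in(0,T),
 \end{cases}
\end{equation}
bounded in $L^p(\Om)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$, with vectors measured in the Euclidean norm, $A$ for the Stokes operator and $\lambda_1>0$ for its first eigenvalue. Fractional powers of $A$ are taken in $L^2_\sigma(\Om)$. By a \emph{solution} of \eqref{NS} we mean a classical solution with $T\in(0,\infty]$, $Q\in C^{1,0}(\Om\times(0,T))$ and
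\[
 f\in C^0(\bom\times[0,T);\R^2),\qquad v\in C^0([0,T);D(A^\beta))\cap C^{2,1}(\bom\times(0,T);\R^2)
\]
for some $\beta\in(\frac12,1)$. We put $v_0:=v(\cdot,0)$.

If the fluid is driven by the weight of a population of conserved mass, the information immediately available on the force is
\begin{equation}\label{L1}
 \|f(\cdot,t)\|_1\le M\qquad\text{for all } t\in(0,T).
\end{equation}
This does not control the work $\io f\cdot v$ in the energy identity. Fuest and Winkler \cite[Theorem~1.1]{FW} proved that if $T<\infty$ and \eqref{L1} holds, then for all $p\in[1,\infty)$ and $\theta>0$,
\begin{equation}\label{FWest}
 \|v(\cdot,t)\|_p\le\bigg\{\int_0^t\io|f|^2+K\bigg\}^\theta\qquad\text{for all } t\in(0,T),
\end{equation}
where $K$ depends on the individual solution. They raised the question whether \eqref{L1} alone implies $L^p$ bounds. Earlier results of Winkler, summarized in \cite[Section~1]{FW}, give such bounds if $f$ is in addition controlled in $L\log L$ in space-time, or if $f\in L^r((0,T);L^q(\Om))$ with $q>1$ and $\frac1q+\frac1r\le1$. Recent work on chemotaxis--fluid systems still reaches $L^p$ bounds for the velocity through $L\log L$ estimates; see, for instance, \cite[Lemmas~3.2 and~3.3]{AH}.

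The other closely related work is that of Casas and Kunisch \cite{CK}. On finite time intervals they establish well-posedness for $f\in L^r((0,T);W^{-1,s}(\Om))$ with $s\in[\frac43,2)$ and $r>\frac{2s}{s-1}$, which requires $r>4$. For $r\ge 8$, their analysis also places the difference of the Navier--Stokes and Stokes flows in $C^0([0,T];L^4(\Om))$. Since $L^1(\Om)\hookrightarrow W^{-1,s}(\Om)$, a positive answer to the above question with $T$-dependent constants can be extracted from that paper.

Our first result determines the whole range of admissible exponents, including the critical ones. Its constants do not depend on $T$, and no smallness is required.

\begin{theo}\label{T1}
Let $p\in[2,\infty)$ and $q,r\in[1,\infty]$.

\textup{(i)} Suppose that
\begin{equation}\label{range}
 \frac1q+\frac1r\le1+\frac1p .
\end{equation}
Then for each $M>0$ there is $K=K(\Om,p,q,r,M)>0$ such that every solution of \eqref{NS} with
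\begin{equation}\label{data}
 \|v_0\|_p\le M\quad\text{and}\quad \|f\|_{L^r(I;L^q(\Om))}\le M\ \text{ for all intervals } I\subset(0,T) \text{ with } |I|\le1
\end{equation}
satisfies $\|v(\cdot,t)\|_p\le K$ for all $t\in(0,T)$.

\textup{(ii)} If \eqref{range} fails, then there is a solution with $T=1$, $v_0=0$ and $f\in L^r((0,1);L^q(\Om))$ for which $\sup_{t\in(0,1)}\|v(\cdot,t)\|_p=\infty$.
\end{theo}

For $q=1$ and $r=\infty$, this shows that the integral in \eqref{FWest} can be deleted, even when $T=\infty$. In this case one can go beyond all $L^p$ spaces. The next theorem is a Navier--Stokes counterpart, with the best constant in the exponent, of the Brezis--Merle inequality for the Poisson equation \cite{BM}.

\begin{theo}\label{T2}
Let $M>0$.

\textup{(i)} Every solution of \eqref{NS} fulfilling \eqref{L1} satisfies
\begin{equation}\label{dist}
 \big|\{|v(\cdot,t)|>\xi\}\big|\le K\e^{-8\pi\xi/M}\qquad\text{and}\qquad \big|\{|\na v(\cdot,t)|>\xi\}\big|\le K\xi^{-2}
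\end{equation}
for all $\xi>0$ and $t\in(0,T)$, where $K$ depends only on $\Om$, $\beta$, $M$ and an upper bound for $\|A^\beta v_0\|_2$. In particular,
\begin{equation}\label{expint}
 \sup_{t\in(0,T)}\io\e^{\gamma|v|/M}<\infty\ \text{ for all }\gamma<8\pi,\qquad
 \limsup_{p\to\infty}\frac1p\sup_{t\in(0,T)}\|v(\cdot,t)\|_p\le\frac{M}{8\pi\e}.
\end{equation}
Furthermore, with some $C=C(\Om)>0$,
\begin{equation}\label{quant}
 \|v(\cdot,t)\|_2\le \e^{-\lambda_1t/4}\|v_0\|_2+CM\sqrt{\ln(2+M)}\qquad\text{for all } t\in(0,T).
\end{equation}

\textup{(ii)} There is a solution with $T=1$ and $v_0=0$ which fulfills \eqref{L1}, for which the second inequality in \eqref{expint} is an equality, and for which
\[
 \io\e^{8\pi|v(\cdot,t)|/M}\to\infty\quad\text{and}\quad\|\na v(\cdot,t)\|_2\to\infty\qquad\text{as } t\nearrow1 .
\]
\end{theo}

Circular flows, for which the convection term is a gradient, show that the last summand in \eqref{quant} must grow at least linearly in $M$. We do not know whether the logarithm is needed, and we claim no optimality for the dependence of $K$ on $M$.

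As in \cite{CK,FW}, we subtract a Stokes flow from $v$. The energy method is then applied only to the remainder, in the tradition of \cite{Cal,GP,CK}. Done once, this gives bounds which grow exponentially in time. We therefore restart the Stokes flow $N$ times per unit of time. The Gronwall exponents then add up to $O(1/N)$, which viscous damping overcomes (Lemma~\ref{Lenergy}). For Theorem~\ref{T2} we show that the nonlinear correction is bounded, and we compare the Stokes semigroup with the Oseen tensor. The error caused by the boundary is integrable in time, uniformly up to $\pO$ (Lemma~\ref{Loseen}), so it does not affect the constant $8\pi$.

\medskip\noindent
\textbf{Application: Large time behavior under local sensing.}\quad
The system
\begin{equation}\label{CF}
 \begin{cases}
 n_t+u\cdot\na n=\Delta(nc^{-\al}), & x\in\Om,\ t>0,\\
 c_t+u\cdot\na c=\Delta c-nc, & x\in\Om,\ t>0,\\
 u_t+(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\quad\na\cdot u=0, & x\in\Om,\ t>0,\\
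 \partial_\nu n=\partial_\nu c=0,\quad u=0, & x\in\pO,\ t>0,\\
 (n,c,u)(\cdot,0)=(n_0,c_0,u_0), & x\in\Om,
 \end{cases}
\end{equation}
describes bacteria in a liquid which consume oxygen and move faster where it is scarce. Without fluid, global weak solutions were found by Tao and Winkler \cite{TW}, and global classical solutions in the plane by Winkler \cite{Wlog}. For the full system, assume that
\begin{equation}\label{init}
 \begin{gathered}
 \al>0,\qquad\Phi\in W^{2,\infty}(\Om),\qquad u_0\in D(A^\beta)\text{ for some }\beta\in(\tfrac12,1),\\
 n_0,c_0\in W^{1,\infty}(\Om),\qquad 0\le n_0\not\equiv0,\qquad c_0>0\text{ in }\bom .
 \end{gathered}
\end{equation}
Then \cite[Theorem~1.2]{FW} provides a global classical solution such that
\begin{equation}\label{reg}
 \begin{gathered}
 n,c,u\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\qquad u\in C^0([0,\infty);D(A^\beta)),\\
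 P\in C^{1,0}(\Om\times(0,\infty)),\qquad n\ge0\ \text{ and }\ c>0\ \text{ in }\bom\times[0,\infty).
 \end{gathered}
\end{equation}
The estimates in \cite{FW} concern finite time intervals and leave boundedness open. Since Theorem~\ref{T1} controls $u$ for all times, we can settle both boundedness and the asymptotic behavior.

\begin{theo}\label{T3}
Assume \eqref{init}, let $m:=\frac1{|\Om|}\io n_0$, and let $(n,c,u,P)$ be a classical solution of \eqref{CF} satisfying \eqref{reg}. Then there exist $c_\infty>0$, $\kappa>0$ and $C>0$ such that
\[
 \|n(\cdot,t)-m\|_\infty+\|\e^{mt}c(\cdot,t)-c_\infty\|_\infty+\|u(\cdot,t)\|_\infty\le C\e^{-\kappa t}\qquad\text{for all } t>0 .
\]
\end{theo}

Thus the solution approaches the singularity of the motility $c^{-\al}$. We exploit this: increasingly fast diffusion drives $n$ towards the multiple of $c^\al$ which has the same mass, and this profile consumes most oxygen where $c$ is largest.

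\section{The range of admissible forces. Proof of Theorem~\ref{T1}}\label{S2}

Constants denoted by $C$ may change from line to line, and the spatial variable is usually suppressed. With the Helmholtz projection $\proj$, we set
\[
 S(t):=\e^{-tA}\proj\qquad\text{and}\qquad (W_ag)(t):=\int_a^tS(t-s)g(s)\dd s .
\]
Since $D(A^\beta)\hookrightarrow C^0(\bom)\cap W^{1,2}_0(\Om)$, we have $(v\cdot\na)v=\na\cdot(v\otimes v)\in C^0([0,T);L^2(\Om))$ for each solution of \eqref{NS}, and
\begin{equation}\label{duh}
 v(t)=S(t-a)v(a)+(W_af)(t)-\big(W_a\na\cdot(v\otimes v)\big)(t)\qquad\text{for } 0\le a\le t<T .
\end{equation}
We need the familiar smoothing estimates also at the exponents $1$ and $\infty$.

\begin{lem}\label{Lsmooth}
Let $1\le q\le p\le\infty$ with $p>1$ and $q<\infty$. There are $C,\delta>0$ such that for all $t>0$,
\begin{align}
 \|S(t)g\|_p+t^{\frac12}\|\na S(t)g\|_p&\le Ct^{-(\frac1q-\frac1p)}\e^{-\delta t}\|g\|_q
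 &&\text{for } g\in (L^2\cap L^q)(\Om;\R^2),\label{sm1}\\
 t^{\frac12}\|S(t)\na\cdot G\|_p&\le Ct^{-(\frac1q-\frac1p)}\e^{-\delta t}\|G\|_q
 &&\text{for } G\in W^{1,2}(\Om;\R^{2\times2}).\label{sm2}
\end{align}
\end{lem}
\begin{proof}
For $q\in(1,\infty)$, the projection $\proj$ is bounded on $L^q$ \cite{FM}, and $-A$ generates an exponentially decaying analytic semigroup on $L^q_\sigma(\Om)$, with domain embedded in $W^{2,q}(\Om)$ \cite{G81}. Hence
\[
 \|S(t)g\|_q+t\|S(t)g\|_{W^{2,q}(\Om)}\le C\e^{-\delta t}\|g\|_q .
\]
For $q>1$, the Gagliardo--Nirenberg inequality now gives the bound for $S(t)g$, and also that for $\na S(t)g$ if $\frac1q-\frac1p<\frac12$. As $S(t)$ is symmetric, duality gives the bound for $S(t)g$ when $q=1$ and $p<\infty$. The remaining cases of \eqref{sm1} follow from $S(t)=S(\frac t2)S(\frac t2)$. Finally, \eqref{sm2} is dual to the gradient estimate, because functions in the range of $S(t)$ vanish on $\pO$.
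\end{proof}

Critical exponents require space-time versions of these estimates, which we derive by the interpolation argument used in \cite{G86}. For an interval $I$, let
\[
 \|\vp\|_{X_p(I)}:=\sup_{t\in I}\|\vp(t)\|_p+\|\vp\|_{L^{2p}(\Om\times I)} .
\]

\begin{lem}\label{Lstr}
Let $p\in[2,\infty)$ and $q,r\in[1,\infty]$ satisfy $\frac1q+\frac1r=1+\frac1p$, and let $\frac1\sigma=\frac14+\frac1{2p}$. There is $C>0$ such that for every interval $I=[a,b]$,
\[
 \|S(\cdot-a)g\|_{X_p(I)}\le C\|g\|_p,\qquad \|W_af\|_{X_p(I)}\le C\|f\|_{L^r(I;L^q(\Om))}
\]
and, if $p>2$, also $\|W_a\na\cdot G\|_{X_p(I)}\le C\|G\|_{L^\sigma(\Om\times I)}$.
\end{lem}
\begin{proof}
Fix $j\in\{0,1\}$ and $l\in(1,\infty]$ with $\frac j2\le\frac1l$. For $s\in(1,l)$, define $k$ by $\frac1k=\frac j2+\frac1s-\frac1l$, so that $s\le k<\infty$. By \eqref{sm1}, the sublinear map $\vp\mapsto\|\na^jS(\cdot)\vp\|_l$ is of weak type $(s,k)$ for all these $s$. The Marcinkiewicz theorem thus yields
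\begin{equation}\label{marc}
 \|\na^jS(\cdot)\vp\|_{L^k((0,\infty);L^l(\Om))}\le C\|\vp\|_s .
\end{equation}
The choice $(j,s,l,k)=(0,p,2p,2p)$ and \eqref{sm1} prove the first claim. If $r=1$, then $q=p$, and the second claim follows from the first by Minkowski's inequality.

If $r>1$, then $q<p$ and $r\le p$. The bound for $\sup_I\|W_af\|_p$ is dual to \eqref{marc} with $(j,s,l,k)=(0,p',q',r')$. The bound in $L^{2p}(\Om\times I)$ follows from \eqref{sm1} and the Hardy--Littlewood--Sobolev inequality in time, since $\frac1q-\frac1{2p}=1+\frac1{2p}-\frac1r\in(0,1)$.

For the last claim we argue in the same way. Here we use $(j,s,l,k)=(1,p',\sigma',\sigma')$, which is admissible for $p>2$, and \eqref{sm2}, whose time singularity has the order $\frac12+\frac1\sigma-\frac1{2p}=\frac34=1+\frac1{2p}-\frac1\sigma$.
\end{proof}

The energy inequality for the remainder does not involve derivatives of the Stokes flow. The damping parameter $\lambda$ will only be needed in Lemma~\ref{Lquant}.

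\begin{lem}\label{Lpert}
There is $C=C(\Om)>0$ with the following property. Given a solution of \eqref{NS}, $a\in[0,T)$ and $\lambda\ge0$, let $w(t):=\int_a^t\e^{-\lambda(t-s)}S(t-s)f(s)\dd s$ and $z:=v-w$. Then
\begin{equation}\label{pert}
 \ddt\|z\|_2^2+\|\na z\|_2^2\le C\|w\|_4^4\big(\|z\|_2^2+1\big)+C\lambda^2\|A^{-\frac12}w\|_2^2\qquad\text{a.e. in }(a,T).
\end{equation}
\end{lem}
\begin{proof}
On compact subintervals $I$ of $[a,T)$, both $v$ and $w$ belong to $W^{1,2}(I;L^2_\sigma(\Om))\cap L^2(I;D(A))$, and $z_t+Az=-\proj[(v\cdot\na)v]+\lambda w$. We test this by $z$. Since $\io(v\cdot\na)z\cdot z=0$, we obtain
\begin{align*}
 \frac12\ddt\|z\|_2^2+\|\na z\|_2^2&=\io(v\cdot\na)z\cdot w+\lambda\io w\cdot z\\
 &\le\|\na z\|_2\Big\{\|z\|_4\|w\|_4+\|w\|_4^2+\lambda\|A^{-\frac12}w\|_2\Big\}.
\end{align*}
It remains to apply $\|z\|_4^2\le C\|z\|_2\|\na z\|_2$ and Young's inequality.
\end{proof}

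In the next two lemmas we assume \eqref{range} and \eqref{data}, and all constants depend only on $\Om,p,q,r$ and $M$. After decreasing $q$ and $r$ and adjusting $M$, we may suppose that equality holds in \eqref{range}. The following step is the source of uniformity in time.

\begin{lem}\label{Lenergy}
There is $K_1>0$ such that for all compact intervals $I\subset[0,T)$ with $|I|\le1$,
\[
 \sup_I\|v\|_2+\int_I\big(\|v\|_4^4+\|v\|_p^2\big)\le K_1 .
\]
\end{lem}
\begin{proof}
Choose $q_0\in[1,q]$ and $r_0\in[1,r]$ with $\frac1{q_0}+\frac1{r_0}=\frac32$, and note that $r_0\le2$. Given $N\in\mathbb N$, we can divide $I=[a,b]$ into $N$ consecutive intervals $I_j=[t_j,t_{j+1}]$ such that
\[
 \|f\|_{L^{r_0}(I_j;L^{q_0}(\Om))}\le CN^{-1/r_0}\le CN^{-1/2}.
\]
On $I_j$ we let $w:=W_{t_j}f$ and $z:=v-w$. By Lemma~\ref{Lstr},
\begin{equation}\label{wsmall}
 \|w\|_{X_2(I_j)}\le C_1N^{-\frac12}\qquad\text{and}\qquad\sup_{I_j}\|w\|_p\le C_1,
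\end{equation}
with $C_1$ independent of $N$. By \eqref{pert} with $\lambda=0$, the function $y:=(1+\|z\|_2^2)^{1/2}$ satisfies
\[
 y'+\frac{\lambda_1}2y\le C\|w\|_4^4\,y+\frac{\lambda_1}2\qquad\text{a.e. in } I_j .
\]
Put $Y:=(1+\|v\|_2^2)^{1/2}$. Then $y(t_j)=Y(t_j)$ and $Y\le y+C_1$. Hence, with $C_2$ independent of $N$,
\[
 Y(t_{j+1})\le\e^{C_2/N^2}\Big\{\e^{-\lambda_1|I_j|/2}Y(t_j)+1+C_1\Big\}.
\]
Combining these $N$ inequalities, we find that
\[
 Y(b)\le\e^{C_2/N}\Big\{\e^{-\lambda_1(b-a)/2}Y(a)+N(1+C_1)\Big\}.
\]
Now fix $N\ge4C_2/\lambda_1$. Then $Y(a+1)\le\e^{-\lambda_1/4}Y(a)+C$ whenever $a+1<T$, and $Y(b)\le CY(a)$ whenever $0\le b-a\le1$. So $Y\le C$ on $[0,T)$.

With this $N$, an integration of \eqref{pert} gives $\sup_{I_j}\|z\|_2^2+\int_{I_j}\|\na z\|_2^2\le C$. The Ladyzhenskaya and Sobolev inequalities then bound $\int_{I_j}(\|z\|_4^4+\|z\|_p^2)$. In view of \eqref{wsmall}, summation over $j$ completes the proof.
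\end{proof}

Since the $L^4$ norm in space-time is critical for \eqref{NS}, it suffices to propagate higher integrability.

\begin{lem}\label{LLp}
There is $K>0$ such that $\|v(t)\|_p\le K$ for all $t\in(0,T)$.
\end{lem}
\begin{proof}
We may assume that $p>2$. If $t\le1$, let $a:=0$. Otherwise, Lemma~\ref{Lenergy} provides $a\in[t-1,t]$ with $\|v(a)\|_p^2\le K_1$. For $J=[a',b']\subset[a,t]$, we infer from \eqref{duh}, Lemma~\ref{Lstr} and H\"older's inequality that
\[
 \|v\|_{X_p(J)}\le C_1\big(\|v(a')\|_p+M\big)+C_1\|v\|_{L^4(\Om\times J)}\|v\|_{X_p(J)},
\]
where all norms are finite by continuity of $v$. We divide $[a,t]$ into at most $1+(2C_1)^4K_1$ intervals $J$ with $\|v\|_{L^4(\Om\times J)}\le\frac1{2C_1}$. On each of them, $\|v(b')\|_p\le2C_1(\|v(a')\|_p+M)$. The claim follows by iteration.
\end{proof}

The necessity of \eqref{range} can be read off from shrinking circular vortices.

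\begin{lem}\label{Lnec}
The assertion of Theorem~\ref{T1}\,\textup{(ii)} holds.
\end{lem}
\begin{proof}
We may assume that $B_R(0)\subset\Om$ for some $R\in(0,1]$. Take $0\not\equiv\phi\in C_0^\infty((0,1))$ and let $V(x):=\phi(|x|)x^\perp$, where $x^\perp:=(-x_2,x_1)$. Then $\na\cdot V=0$, and $(V\cdot\na)V=-\phi^2(|x|)x$ is a gradient. With $R_k:=2^{-k}R$ and $t_k:=1-2^{-k}$, define
\[
 v(x,t):=\sum_{k\ge1}kR_k^{-2/p}\,\phi\Big(\frac{t-t_k}{R_k^2}\Big)V\Big(\frac x{R_k}\Big)\qquad\text{and}\qquad f:=v_t-\Delta v .
\]
The summands have disjoint supports in time. Thus $v$ is a smooth solution on $[0,1)$ with $v_0=0$, and it is unbounded in $L^p(\Om)$. The $k$-th summand contributes at most $CkR_k^{2(\frac1q+\frac1r-1-\frac1p)}$ to the norm of $f$ in $L^r((0,1);L^q(\Om))$. This is summable if \eqref{range} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Parts (i) and (ii) are Lemma~\ref{LLp} and Lemma~\ref{Lnec}.
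\end{proof}

\section{Sharp estimates under (\ref{L1}). Proof of Theorem~\ref{T2}}

The constant $8\pi$ originates from the Oseen tensor
\[
 \Gamma(x,t):=\frac1{4\pi^2}\int_{\R^2}\e^{\mathrm ix\cdot k-t|k|^2}\,\frac{k^\perp\otimes k^\perp}{|k|^2}\dd k,\qquad x\in\R^2,\ t>0 .
\]
For each unit vector $\zeta$, the angular mean of $(\zeta\cdot k^\perp)^2/|k|^2$ equals $\frac12$. Together with the Cauchy--Schwarz inequality, this shows that in the operator norm,
\begin{equation}\label{Gam}
 \Gamma(0,t)=\frac1{8\pi t}\,\mathrm{Id},\qquad|\Gamma(x,t)|\le\frac1{8\pi t},\qquad|\na\Gamma(x,t)|\le Ct^{-\frac32}.
\end{equation}
Let $H$ be the heat kernel of $\R^2$, and let
\[
 E(x,t):=\na\Delta^{-1}H(x,t)=\frac x{2\pi|x|^2}\big(1-\e^{-|x|^2/4t}\big).
\]
Then $E$ solves the heat equation, and $|\na^jE(x,t)|\le C_j|x|^{-1-j}$ for all $j\ge0$ and $t>0$. Taking Fourier transforms and writing $\na^\perp:=(-\partial_2,\partial_1)$, we see that
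\begin{equation}\label{GamE}
 \Gamma\zeta=\na^\perp(\zeta\cdot E^\perp)=H\zeta-\na(\zeta\cdot E),\qquad\text{and hence}\qquad|\Gamma(x,t)|\le C|x|^{-2}.
\end{equation}

At distance $d$ from the boundary, the Stokes semigroup is close to convolution with $\Gamma$ up to time $d^2$. Afterwards, the no-slip condition makes it small.

\begin{lem}\label{Loseen}
There is $C=C(\Om)>0$ such that for all $g\in C^0(\bom;\R^2)$ and $y\in\Om$, with $d:=\operatorname{dist}(y,\pO)$,
\begin{align}
 \bigg|[S(t)g](y)-\io\Gamma(x-y,t)g(x)\dd x\bigg|&\le\frac C{d\sqrt t}\|g\|_1&&\text{for } t\in(0,d^2],\label{near}\\
 \big|[S(t)g](y)\big|&\le Cd\,t^{-\frac32}\|g\|_1&&\text{for } t>0.\label{far}
\end{align}
\end{lem}
\begin{proof}
Since $S(t)g$ vanishes on $\pO$, \eqref{far} follows from \eqref{sm1} with $q=1$ and $p=\infty$.

For \eqref{near}, we may assume that $y=0$. Fix a unit vector $\zeta$ and a function $\chi\in C_0^\infty(B_{d/2}(0))$ with $\chi=1$ on $B_{d/4}(0)$ and $|\na^j\chi|\le Cd^{-j}$ for $j\le3$. Let $\psi:=\zeta\cdot E^\perp$ and $U:=\na^\perp(\chi\psi)$. The field $U$ is solenoidal and compactly supported in $\Om$. By \eqref{GamE},
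\begin{align*}
 U&=\chi H\zeta-\na(\chi\,\zeta\cdot E)+R_1,& R_1&:=(\zeta\cdot E)\na\chi+\psi\na^\perp\chi,\\
 U_t-\Delta U&=R_2,& R_2&:=-\na^\perp(2\na\chi\cdot\na\psi+\psi\Delta\chi).
\end{align*}
The functions $R_1$, $R_2$ and $\Gamma\zeta-U=\na^\perp((1-\chi)\psi)$ vanish for $|x|<\frac d4$. The bounds for $E$ therefore imply that for all times,
\begin{equation}\label{errs}
 \|R_1\|_2\le Cd^{-1},\qquad\|R_2\|_2\le Cd^{-3},\qquad\|\Gamma\zeta-U\|_\infty\le Cd^{-2}.
\end{equation}
Let $Z(s):=S(s)g$. Testing the Stokes equations by $U(t-s)$ gives
\[
 \frac{\mathrm d}{\mathrm ds}\io Z(s)\cdot U(t-s)=-\io Z(s)\cdot R_2(t-s)\qquad\text{for } s\in(0,t).
\]
As $s\searrow0$, the integral on the left tends to $\io\proj g\cdot U(t)=\io g\cdot U(t)$. Since $Z$ is solenoidal, this integral also equals
\[
 \io\chi H(t-s)\,\zeta\cdot Z(s)+\io Z(s)\cdot R_1(t-s),
\]
and the first term here tends to $\zeta\cdot Z(0,t)$ as $s\nearrow t$. Using \eqref{errs} and $\|Z(s)\|_2\le Cs^{-1/2}\|g\|_1$, we conclude that
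\[
 \bigg|\zeta\cdot Z(0,t)-\io g\cdot\Gamma(\cdot,t)\zeta\bigg|\le C\Big\{\frac1{d\sqrt t}+\frac{\sqrt t}{d^3}+\frac1{d^2}\Big\}\|g\|_1 .
\]
This proves \eqref{near}, because $t\le d^2$ and $\Gamma$ is symmetric.
\end{proof}

In the next three lemmas we consider a solution of \eqref{NS} which satisfies \eqref{L1}. We begin with its linear part.

\begin{lem}\label{Llin}
There is $C=C(\Om)>0$ such that $w:=W_0f$ satisfies, for all $t\in(0,T)$ and $\xi>0$,
\[
 \big|\{|w(t)|>\xi\}\big|\le C\e^{-8\pi\xi/M}\qquad\text{and}\qquad\big|\{|\na w(t)|>\xi\}\big|\le CM^2\xi^{-2}.
\]
\end{lem}
\begin{proof}
Extend $f$ by zero to negative times. For $s>0$, write $w(t)=w_1+w_2$ with
\[
 w_1:=\int_0^sS(\tau)f(t-\tau)\dd\tau\qquad\text{and}\qquad w_2:=\int_s^\infty S(\tau)f(t-\tau)\dd\tau .
\]
By \eqref{sm1} we have $\|w_1\|_2\le CM\sqrt s$, so that $|\{|w_1|>M\}|\le Cs$. Let $d_\Om:=\operatorname{diam}\Om$ and $s\le d_\Om^2$. For $y\in\Om$ and $d=\operatorname{dist}(y,\pO)$, Lemma~\ref{Loseen} and \eqref{Gam} yield
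\[
 \frac{|w_2(y)|}M\le\int_s^{d_\Om^2}\frac{\mathrm d\tau}{8\pi\tau}+\int_0^{d^2}\frac{C\dd\tau}{d\sqrt\tau}+\int_{d^2}^\infty\frac{Cd}{\tau^{3/2}}\dd\tau
 =\frac1{8\pi}\ln\frac{d_\Om^2}s+C_1,
\]
with $C_1$ independent of $y$. If $\xi\ge(C_1+1)M$, we choose $s:=d_\Om^2\exp\{-8\pi(\frac\xi M-C_1-1)\}$. Then $|w_2|\le\xi-M$, and the first claim follows. For smaller $\xi$ it is trivial.

Next, \eqref{sm1} gives $\|\na w_1\|_{4/3}\le C_2Ms^{1/4}$ and $\|\na w_2\|_\infty\le C_2Ms^{-1/2}$ for all $s>0$. With $s:=(2C_2M/\xi)^2$ we obtain
\[
 \big|\{|\na w(t)|>\xi\}\big|\le\big|\{|\na w_1|>\tfrac\xi2\}\big|\le C\big(Ms^{1/4}/\xi\big)^{4/3}\le CM^2\xi^{-2}.\qedhere
\]
\end{proof}

By Theorem~\ref{T1}, convection only produces a correction of lower order, however large $M$ is.

\begin{lem}\label{Lrem}
There is $K>0$, depending only on $\Om$, $\beta$, $M$ and an upper bound for $\|A^\beta v_0\|_2$, such that $z:=v-W_0f$ satisfies $\|z(t)\|_\infty+\|\na z(t)\|_2\le K$ for all $t\in(0,T)$.
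\end{lem}
\begin{proof}
All constants in this proof have the stated dependence. Theorem~\ref{T1} with $(p,q,r)=(8,1,\infty)$ gives $\|v\|_8\le C$ on $(0,T)$. By \eqref{duh},
\[
 z(t)=S(t)v_0-\int_0^tS(\tau)\na\cdot(v\otimes v)(t-\tau)\dd\tau .
\]
The first term is bounded in $D(A^\beta)$, and hence in $L^\infty(\Om)\cap W^{1,2}(\Om)$. By \eqref{sm2}, the $L^\infty$ norm of the integrand is at most $C\tau^{-3/4}\e^{-\delta\tau}\|v\|_8^2$. This bounds $\|z\|_\infty$.

For the gradient, Lemma~\ref{Lsmooth} and the semigroup property show that
\[
 \|\na S(\tau)\na\cdot(v\otimes v)\|_2\le C\min\Big\{\tau^{-\frac78}\|v\|_8\|\na v\|_{4/3},\ \tau^{-1}\e^{-\delta\tau}\|v\|_4^2\Big\}.
\]
Here $\|\na v\|_{4/3}\le C(1+\|\na z\|_2)$ by Lemma~\ref{Llin}. We use the first bound for $\tau<\eps$ and the second for $\tau\ge\eps$. The finite quantity $y(t):=\sup_{[0,t]}\|\na z\|_2$ then satisfies $y(t)\le C(\eps)+C\eps^{1/8}y(t)$, and a small choice of $\eps$ completes the proof.
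\end{proof}

For \eqref{quant} it is more economical to damp the Stokes flow than to restart it. This device is familiar from the theory of random attractors \cite{CF}.

\begin{lem}\label{Lquant}
There is $C=C(\Om)>0$ such that \eqref{quant} holds.
\end{lem}
\begin{proof}
Let $w$ and $z$ be as in Lemma~\ref{Lpert}, with $a=0$ and $\lambda\ge2$. By \eqref{sm1}, we have $\|w\|_2\le CM$ and $\|w\|_4\le CM\lambda^{-1/4}$. The spectral theorem and \eqref{sm1} also give
\[
 \|A^{-\frac12}S(\tau)g\|_2^2=2\int_\tau^\infty\|S(s)g\|_2^2\dd s\le C\ln\Big(2+\frac1\tau\Big)\|g\|_1^2,
\]
so that
\[
 \lambda\|A^{-\frac12}w\|_2\le CM\int_0^\infty\e^{-s}\sqrt{\ln(2+\lambda/s)}\dd s\le CM\sqrt{\ln\lambda}.
\]
Thus \eqref{pert} yields $C_1=C_1(\Om)$ such that
\[
 \ddt\|z\|_2^2+\lambda_1\|z\|_2^2\le\frac{C_1M^4}\lambda\big(\|z\|_2^2+1\big)+C_1M^2\ln\lambda .
\]
Take $\lambda:=2+2C_1M^4/\lambda_1$. Then $C_1M^4/\lambda\le\min\{\frac{\lambda_1}2,CM^2\}$, and therefore
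\[
 \|z(t)\|_2^2\le\e^{-\lambda_1t/2}\|v_0\|_2^2+CM^2\ln(2+M).
\]
Since $v=z+w$, the claim follows.
\end{proof}

A force which concentrates at one point saturates the estimates in \eqref{dist}.

\begin{lem}\label{Lsharp}
Let $M>0$, and suppose that $B_{2R}(0)\subset\Om$ with $R\in(0,\frac14]$. There are $K>0$ and a solution of \eqref{NS} with $T=1$ and $v_0=0$ which satisfies \eqref{L1} and
\begin{equation}\label{lower}
 |v(y,t)|\ge\frac M{4\pi}\ln\frac1{|y|}-K\qquad\text{whenever } 0<1-t\le|y|\le R .
\end{equation}
\end{lem}
\begin{proof}
Take $0\le\phi\in C_0^\infty(B_1(0))$ with $\int\phi=1$. Let $\eps(t):=R(1-t)$ and
\[
 f(x,t):=M\eps(t)^{-2}\phi\big(x/\eps(t)\big)\,(1,0)^{\mathsf T}.
\]
This force is smooth in $\bom\times[0,1)$. The classical two-dimensional theory \cite[Chapter~V]{Sohr} therefore provides a solution on $[0,1)$ with $v_0=0$. By Lemma~\ref{Lrem}, it suffices to prove \eqref{lower} for the first component of $\int_0^t[S(\tau)f(t-\tau)](y)\dd\tau$.

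By \eqref{sm1}, the range $\tau\in(R^2,t)$ makes a bounded contribution. For $\tau\le R^2$, we may replace $S(\tau)$ by convolution with $\Gamma(\cdot,\tau)$, the total error being bounded due to \eqref{near}. On the support of $f(\cdot,t-\tau)$ we have $|x|\le\frac14(|y|+\tau)$. If $\tau\le|y|^2$, this gives $|x-y|\ge\frac{|y|}2$, so this range contributes at most $CM$ in modulus by \eqref{GamE}. In the remaining range we use $|x-y|\le2|y|+\tau$ and \eqref{Gam}, and obtain a contribution of at least
\[
 M\int_{|y|^2}^{R^2}\Big\{\frac1{8\pi\tau}-C\,\frac{2|y|+\tau}{\tau^{3/2}}\Big\}\dd\tau\ge\frac M{4\pi}\ln\frac R{|y|}-CM .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Lemmas~\ref{Llin} and~\ref{Lrem} imply \eqref{dist}, and Lemma~\ref{Lquant} gives \eqref{quant}. Integrating \eqref{dist} yields the first part of \eqref{expint}, as well as $\|v(t)\|_p^p\le K(\frac M{8\pi})^p\int_0^\infty s^p\e^{-s}\dd s$. The second part follows by Stirling's formula.

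For (ii), we translate $\Om$ and take the solution from Lemma~\ref{Lsharp}. By \eqref{lower}, there is $k>0$ such that $\e^{8\pi|v|/M}\ge k|y|^{-2}$ for $1-t\le|y|\le R$. Hence $\io\e^{8\pi|v|/M}\to\infty$ as $t\nearrow1$, and Trudinger's inequality forces $\|\na v\|_2\to\infty$. Moreover, $\sup_t|\{|v(t)|>\xi\}|\ge\pi k\e^{-8\pi\xi/M}$ for large $\xi$. With $\xi=\frac{Mp}{8\pi}$ we obtain $\sup_t\|v(t)\|_p\ge(\pi k)^{1/p}\frac{Mp}{8\pi\e}$ for large $p$.
\end{proof}

\section{Stabilization in (\ref{CF}). Proof of Theorem~\ref{T3}}

We first record a version of Moser's iteration \cite{Moser} which is insensitive to solenoidal drifts.

\begin{lem}\label{Lmoser}
For each $K\ge1$ there is $C=C(\Om,K)>0$ with the following property. On $\bom\times[0,1]$, let $\vp$ be of class $C^{2,1}$, let $a,U,V,F$ be of class $C^{1,0}$, and let $G$ be continuous. Suppose that $\na\cdot U=0$, $U|_{\pO}=0$, $a\ge\frac1K$, $\sup_t\|V\|_4\le K$ and
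\[
 \vp_t+U\cdot\na\vp\le\na\cdot(a\na\vp+\vp V+F)+G\ \text{ in }\Om,\qquad(a\na\vp+\vp V+F)\cdot\nu=0\ \text{ on }\pO .
\]
Then $\vp(\cdot,1)\le C\sup_{t\in[0,1]}\{\|\vp\|_1+\|F\|_4+\|G\|_2\}$ in $\Om$.
\end{lem}
\begin{proof}
By homogeneity, we may assume that the supremum is at most $1$. For $p\ge2$, let $\psi:=\vp_+^{p/2}$ and $y:=\|\psi\|_2^2$. When we test by $p\vp_+^{p-1}$, the drift drops out, and Young's inequality gives
\[
 y'+\frac1K\|\na\psi\|_2^2\le Cp^2\io\big(|V|^2+|F|^2+|G|\big)(\psi^2+1)\le Cp^2\big(\|\psi\|_4^2+1\big).
\]
Suppose that $\|\psi\|_1\le B$ on $[1-\frac2p,1]$, where $B\ge1$. The Gagliardo--Nirenberg inequality yields $\|\psi\|_4^2\le C\|\na\psi\|_2^{3/2}B^{1/2}+CB^2$ and $y^2\le CB^2(\|\na\psi\|_2^2+B^2)$. Thus $y'+\frac{y^2}{CB^2}\le Cp^8B^2$ on this interval, and so $y\le Cp^4B^2$ on $[1-\frac1p,1]$. Taking $p=2^k$, we obtain $\io\vp_+^{2^k}(\cdot,1)\le B_k$, where $B_0=1$ and $B_k=C16^kB_{k-1}^2$. The claim follows because $B_k^{2^{-k}}$ is bounded.
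\end{proof}

From now on we fix a solution as in Theorem~\ref{T3}. Constants may depend on this solution, but not on $t$, and all estimates refer to $t\ge1$. A function of $t$ is called \emph{exponentially small} if it is $O(\e^{-\kappa t})$ for some $\kappa>0$. A bar denotes the spatial mean, and $D_t:=\partial_t+u\cdot\na$, so that $\ddt\io\vp=\io D_t\vp$.

Since $\ov n\equiv m$, Theorem~\ref{T1} applies to $f=n\na\Phi$ and shows that
\begin{equation}\label{uLp}
 \sup_{t>0}\|u(t)\|_p<\infty\qquad\text{for all } p\in[2,\infty).
\end{equation}
To separate the size of $c$ from its shape, we introduce
\[
 b:=\frac c{\ov c},\qquad\ell:=\ln b,\qquad L:=-\ov\ell,\qquad\mu:=\ov{nb},\qquad\Lambda:=\ov c^{\,-\al}.
\]
Then $\ov b=1$, and $L\ge0$ by Jensen's inequality. Moreover $\ov c'=-\mu\ov c$, so $\Lambda$ is nondecreasing. The second equation in \eqref{CF} becomes
\begin{equation}\label{bl}
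 D_tb=\Delta b+(\mu-n)b,\qquad D_t\ell=\Delta\ell+|\na\ell|^2+\mu-n,
\end{equation}
and in particular
\begin{equation}\label{Leq}
 L'+\ov{|\na\ell|^2}=m-\mu .
\end{equation}
As in Nash's argument for lower heat kernel bounds \cite{Nash}, the quadratic term controls the mean of the logarithm.

\begin{lem}\label{Lb}
There is $C>0$ such that $L+\|\ell\|_1+\|b\|_\infty+\mu\le C$ and $\int_t^{t+1}\|\na\ell\|_2^2\le C$ for all $t\ge1$.
\end{lem}
\begin{proof}
The Moser--Trudinger inequality (see \cite[Section~2]{NSY}) gives $L=\ln\ov{\exp(\ell-\ov\ell)}\le C\|\na\ell\|_2^2+C$. Thus $L'+L/C\le C$ by \eqref{Leq}, and $L$ is bounded. Integrating \eqref{Leq} now bounds $\int_t^{t+1}(\|\na\ell\|_2^2+\mu)$, whence $\ov c(t)\le C\ov c(t+1)$. Since $D_tc\le\Delta c$, Lemma~\ref{Lmoser} gives $\|c(t+1)\|_\infty\le C\ov c(t)$. Hence $b$ is bounded, and so are $\mu\le m\|b\|_\infty$ and $\|\ell\|_1=2\|\ell_+\|_1+|\Om|L$.
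\end{proof}

We next compare $n$ with the density of the same mass for which the diffusive flux vanishes. Let
\[
 \rho:=\frac{mb^\al}{\ov{b^\al}},\qquad\eta:=n-\rho,\qquad\langle\vp\rangle:=\frac{\ov{\rho\vp}}m .
\]
As $\ov b=1$ and $b\le C$, the mean $\ov{b^\al}$ lies between two positive constants. Thus $\rho\le Cb^\al\le C$ and $c^{-\al}\ge\Lambda/C$. The function $\rho c^{-\al}$ is constant in space, and
\begin{equation}\label{rho}
 \na\rho=\al\rho\na\ell,\qquad D_t\rho=\al\rho\big(D_t\ell-\langle D_t\ell\rangle\big).
\end{equation}
The key step is to apply the duality method of \cite{TW,FW} to $n-\rho$ instead of $n-m$. The large factor $\Lambda$ then appears only in the dissipative term.

\begin{lem}\label{Ldual}
There is $C>0$ such that $\int_t^{t+1}\Lambda\|\eta\|_2^2\le C$ for all $t\ge1$.
\end{lem}
\begin{proof}
Since $\ov\eta=0$, we can solve $-\Delta h=\eta$ with $\partial_\nu h=0$ and $\ov h=0$. Put $\tilde h:=h-\langle h\rangle$. Testing $D_t\eta=\Delta(c^{-\al}\eta)-D_t\rho$ by $h$, and using \eqref{rho} and \eqref{bl}, we obtain
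\begin{equation}\label{dual}
 \begin{split}
 \frac12\ddt\|\na h\|_2^2+\io c^{-\al}\eta^2={}&\io\eta\,u\cdot\na h-\al\io\rho\tilde hD_t\ell\\
 ={}&\io\eta\,u\cdot\na h+\al\io\rho\na h\cdot\na\ell\\
 &+\al(\al-1)\io\rho\tilde h|\na\ell|^2+\al\io\rho\tilde h(n-\mu).
 \end{split}
\end{equation}
Let $\theta:=\frac12\min\{\al,1\}$. As $\|\eta\|_1\le2m|\Om|$, elliptic regularity gives $\|h\|_{W^{2,s}(\Om)}\le C\|\eta\|_s\le C\|\eta\|_2^{2-2/s}$ for each $s\in(1,2]$. With $s=\frac43$ and $s=\frac4{4-\theta}$, we infer that
\[
 \|\na h\|_4\le C\|\eta\|_2^{1/2}\qquad\text{and}\qquad\|\tilde h\|_\infty\le2\|h\|_\infty\le C\|\eta\|_2^{\theta/2}.
\]
By \eqref{uLp} and Lemma~\ref{Lb}, the first, second and fourth terms on the right of \eqref{dual} are therefore at most $C(\|\eta\|_2^{3/2}+\|\na\ell\|_2^2+1)$. For the third term we use $\rho|\na\ell|^2\le C|\na b|^{2\theta}|\na\ell|^{2-2\theta}$ and $\|\na b\|_2^2=-\io b\Delta b\le C\|\Delta b\|_2$. These give
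\[
 \io\rho|\tilde h||\na\ell|^2\le C\big(\|\eta\|_2^{1/2}\|\Delta b\|_2\big)^\theta\big(\|\na\ell\|_2^2\big)^{1-\theta}
 \le C\big(\|\eta\|_2^{3/2}+\|\Delta b\|_2^{3/2}+\|\na\ell\|_2^2\big).
\]
Consequently,
\begin{equation}\label{d1}
 \ddt\|\na h\|_2^2+\frac\Lambda C\|\eta\|_2^2\le C\big(\|\eta\|_2^{3/2}+\|\Delta b\|_2^{3/2}+\|\na\ell\|_2^2+1\big).
\end{equation}
Next we test the equation for $b$ by $-\Delta b$. Since $\|\na b\|_4^2\le C\|b\|_\infty\|b\|_{W^{2,2}(\Om)}\le C(\|\Delta b\|_2+1)$, we find that
\begin{equation}\label{d2}
 \ddt\|\na b\|_2^2+\|\Delta b\|_2^2\le2\|u\|_4^2\|\na b\|_4^2+2\|(\mu-n)b\|_2^2\le C\big(\|\Delta b\|_2+\|\eta\|_2^2+1\big).
\end{equation}
Let $y:=\|\na h\|_2^2+\eps\|\na b\|_2^2$, and note that $y\le C(\|\eta\|_2^2+\|\Delta b\|_2^2)$. Because $\Lambda\ge\Lambda(0)>0$, we can fix $\eps>0$ so small that \eqref{d1}, \eqref{d2} and Young's inequality imply
\[
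 y'+\frac yC+\frac\Lambda C\|\eta\|_2^2\le C\big(\|\na\ell\|_2^2+1\big).
\]
By Lemma~\ref{Lb}, $y$ is bounded. An integration over $(t,t+1)$ proves the claim.
\end{proof}

Since $\rho$ is an increasing function of $b$, the closeness of $n$ to $\rho$ turns \eqref{Leq} into a decay estimate.

\begin{lem}\label{Lweak}
The function $t\mapsto\int_t^\infty\big(\|\na\ell\|_2^2+\|n-m\|_2^2\big)$ is exponentially small.
\end{lem}
\begin{proof}
For $\eps\in(0,1)$, Lemma~\ref{Lb} gives $|\{b<\eps\}|\le C/|\ln\eps|$, and therefore
\[
 m=\ov n\le\frac\mu\eps+C|\ln\eps|^{-\frac12}\|n\|_2 .
\]
By Lemma~\ref{Ldual}, $\int_t^{t+1}\|n\|_2$ is bounded. Fixing $\eps$ small, we deduce that $\int_t^{t+1}\mu\ge\frac{\eps m}2$. As $\Lambda'=\al\mu\Lambda$, the function $\Lambda$ grows exponentially. Hence $\int_t^{t+1}\|\eta\|_2^2$ is exponentially small, again by Lemma~\ref{Ldual}.

Chebyshev's integral inequality gives $\ov{\rho b}\ge\ov\rho\cdot\ov b=m$, so that $m-\mu\le-\ov{\eta b}\le C\|\eta\|_2$. Moreover, $\vp:=\ell-\ov\ell$ is bounded from above, whence $\e^\vp\le1+\vp+C\vp^2$. By Poincar\'e's inequality, it follows that $L=\ln\ov{\e^\vp}\le C\|\na\ell\|_2^2$. Thus \eqref{Leq} implies
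\[
 L'+\frac LC+\frac12\ov{|\na\ell|^2}\le C\|\eta\|_2 .
\]
Therefore $L$ and $\int_t^{t+1}\|\na\ell\|_2^2$ are exponentially small. It remains to observe that $\|n-m\|_2\le\|\eta\|_2+C\|\na\rho\|_2\le\|\eta\|_2+C\|\na\ell\|_2$.
\end{proof}

Eventual smallness allows us to absorb the quadratic term in \eqref{bl}.

\begin{lem}\label{Lgrad}
The function $t\mapsto\|\na\ell(t)\|_2^2+\int_t^\infty\big(\|\Delta\ell\|_2^2+\|\na\ell\|_4^4\big)$ is exponentially small.
\end{lem}
\begin{proof}
Let $y:=\|\na\ell\|_2^2$. We test the equation for $\ell$ by $-\Delta\ell$. As $\io\Delta\ell=0$, we may replace $\mu$ by $m$, and obtain
\[
 y'+\|\Delta\ell\|_2^2\le3\|\na\ell\|_4^4+3\|u\|_4^2\|\na\ell\|_4^2+3\|n-m\|_2^2 .
\]
Since $\|\na\ell\|_4^4\le Cy\|\Delta\ell\|_2^2$, it follows from \eqref{uLp} that
\[
 y'+\Big(\frac34-C_1y\Big)\|\Delta\ell\|_2^2\le C_1\big(y+\|n-m\|_2^2\big)=:\omega .
\]
By Lemma~\ref{Lweak}, for each large $t$ there is $s\in(t-1,t)$ such that $y(s)+\int_s^\infty\omega\le C\e^{-\kappa t}<\frac1{4C_1}$. A continuity argument shows that $y<\frac1{4C_1}$ on $[s,\infty)$. Hence $y(t)+\int_t^\infty\|\Delta\ell\|_2^2\le C\e^{-\kappa t}$, which also controls $\int_t^\infty\|\na\ell\|_4^4$.
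\end{proof}

A weighted $L^2$ estimate for $n$ now leads to a pointwise lower bound for $b$.

\begin{lem}\label{Llow}
There is $C>0$ such that $\|n\|_2\le C$ and $b\ge\frac1C$ for all $t\ge1$. Moreover, $\|\na b\|_4$ is exponentially small.
\end{lem}
\begin{proof}
Let $z:=n/\rho$, $\phi:=\sqrt\rho\,z$ and $g:=D_t\rho/\rho$. We have $D_tn=\rho c^{-\al}\Delta z$, where the spatial constant $\rho c^{-\al}$ is at least $1/C$. Therefore
\begin{equation}\label{wL2}
 \ddt\|\phi\|_2^2=2\io zD_tn-\io z^2D_t\rho\le-\frac1C\|\na z\|_2^2+\|g\|_2\|\phi\|_4^2 .
\end{equation}
As $\na\phi=\sqrt\rho\,\na z+\frac\al2\phi\na\ell$, the Gagliardo--Nirenberg inequality gives
\[
 \|\phi\|_4^2\le C\|\phi\|_2\big(\|\na z\|_2+\|\phi\|_4\|\na\ell\|_4+\|\phi\|_2\big),
\]
and hence $\|\phi\|_4^2\le C\|\phi\|_2\|\na z\|_2+C(1+\|\na\ell\|_4^2)\|\phi\|_2^2$. Inserting this into \eqref{wL2}, we arrive at
\[
 \ddt\|\phi\|_2^2\le C\big(\|g\|_2+\|g\|_2^2+\|\na\ell\|_4^4\big)\|\phi\|_2^2 .
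\]
Spatial constants cancel in \eqref{rho}, so $\|g\|_2\le C(\|\Delta\ell\|_2+\|\na\ell\|_4^2+\|n-m\|_2)$. By the exponential decay in Lemmas~\ref{Lweak} and~\ref{Lgrad}, the coefficient above is integrable over $(1,\infty)$. Thus $\|n\|_2\le C\|\phi\|_2\le C$.

Next, $D_t(-\ell)\le\Delta(-\ell)+n$ and $\|\ell\|_1\le C$. Lemma~\ref{Lmoser} therefore yields $-\ell\le C$, which is the lower bound for $b$.

Finally, $b_t-\Delta b=(\mu-n)b-u\cdot\na b$ is bounded in $L^{5/3}(\Om)$, by Lemma~\ref{Lgrad} and \eqref{uLp} with $p=10$. The Neumann heat semigroup satisfies $\|\na\e^{\tau\Delta}\vp\|_8\le C\tau^{-39/40}\|\vp\|_{5/3}$ for $\tau\in(0,1]$ \cite[Lemma~1.3]{W10}. Duhamel's formula on $(t-1,t)$ thus bounds $\|\na b\|_8$. Interpolation with $\|\na b\|_2\le C\|\na\ell\|_2$ proves the last claim.
\end{proof}

After a change of the time variable, the first equation in \eqref{CF} is now uniformly parabolic.

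\begin{lem}\label{Ln}
The function $t\mapsto\|n(t)-m\|_\infty$ is exponentially small.
\end{lem}
\begin{proof}
Let $a:=b^{-\al}$. By Lemmas~\ref{Lb} and~\ref{Llow}, we have $\frac1C\le a\le C$, and $\|\na a\|_4$ is exponentially small. In the variable $\tau=\int_0^t\Lambda$,
\begin{equation}\label{tau}
 n_\tau+\Lambda^{-1}u\cdot\na n=\na\cdot(a\na n+n\na a).
\end{equation}
So $n$ is bounded by Lemma~\ref{Lmoser}. In the original variable, $y:=\|n-m\|_2^2$ then satisfies
\[
 y'=-2\Lambda\io\big(a|\na n|^2+n\na a\cdot\na n\big)\le\Lambda\Big(-\frac y{C_1}+C_1\e^{-\kappa t}\Big)
\]
with some $C_1>0$ and $\kappa>0$. We may assume that $\kappa\le\frac{\Lambda(0)}{2C_1}$. Then $B\e^{-\kappa t}$ is a supersolution for each $B\ge2C_1^2$, so $y$ is exponentially small.

We apply Lemma~\ref{Lmoser} to \eqref{tau} once more, with $\vp=\pm(n-m)$, $V=\na a$ and $F=\pm m\na a$. This proves the claim, because a $\tau$-interval of unit length corresponds to a $t$-interval of length at most $1/\Lambda(0)$.
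\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{reg}, only large times need to be considered. Lemma~\ref{Ln} gives the assertion on $n$. For $c$, we write
\[
 \ln(\e^{mt}c)=(\ell-\ov\ell)+\big(\ov{\ln c}+mt\big).
\]
By Lemma~\ref{Llow}, $\|\ell-\ov\ell\|_\infty\le C\|\na\ell\|_4$ is exponentially small. The second summand has the derivative $\ov{|\na\ell|^2}$. By Lemma~\ref{Lweak}, it converges exponentially to a finite limit, which we call $\ln c_\infty$.

Since $\proj(m\na\Phi)=0$, the energy identity gives $\ddt\|u\|_2^2+\lambda_1\|u\|_2^2\le C\|n-m\|_2^2$. Thus $\|u\|_2$ is exponentially small, and by interpolation with \eqref{uLp}, so is $\|u\|_8$. Finally, \eqref{duh} and Lemma~\ref{Lsmooth} yield
\[
 \|u(t)\|_\infty\le C\sup_{[t-1,t]}\big\{\|u\|_2+\|n-m\|_2+\|u\|_8^2\big\},
\]
which completes the proof.
\end{proof}

\end{document}
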